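\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hs}{\hat{s}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:} }
\newcommand{\done}{\ $\blacksquare$\medskip}

\begin{document}

\title{The Effect of Variance Estimation on the Joint Distribution of
Thresholding Estimators and the Lasso: Sharp Bounds for Arbitrary Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the distribution of a thresholding estimator that uses an
estimated error-variance with the distribution of its known-variance
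counterpart in a Gaussian linear regression model. The comparison is for the
entire coefficient vector, in total variation, and uniform in the parameters.
For hard-thresholding, soft-thresholding, and the Lasso we determine the
distance up to universal constants, for every design of full column rank,
every number $k<n$ of regressors, and every choice of tuning parameters. For
soft-thresholding and the Lasso we also find the exact asymptotic constant
under consistent tuning. Adaptive soft-thresholding obeys the same upper
bound as soft-thresholding. This bound is attained if the design is
well-conditioned or the standardized thresholds are at least of order
$(\log k)^{1/2}$, and we show that otherwise it can fail to be attained. The
results sharpen the uniform closeness theorem of P\"{o}tscher and Schneider
(2011), which concerns a single coordinate, and settle a question left open
there.
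\end{abstract}

\section{Introduction}

We ask how much the distribution of a thresholding estimator, or of the Lasso
of Tibshirani (1996), changes when the error-variance in the threshold has to
be estimated. Much of the distribution theory for such estimators takes the
threshold to be nonrandom. Knight and Fu (2000) and Zou (2006) obtain limit
distributions for the Lasso and the adaptive Lasso. P\"{o}tscher and Leeb
(2009) and P\"{o}tscher and Schneider (2009) give finite-sample distributions
and moving-parameter limits for orthogonal design. For general design, the
joint distribution of the Lasso with a given penalty is described by Zhou
(2014) and Ewald and Schneider (2020), and moving-parameter limits for the
adaptive Lasso in fixed dimension are due to Amann and Schneider (2023).

The work closest to ours is P\"{o}tscher and Schneider (2011), who treat
hard-, soft-, and adaptive soft-thresholding with $k$ regressors, $n$
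observations, and unknown variance. Their link between the known- and the
unknown-variance case is the uniform closeness theorem in Section 6.2 of that
paper. Let $\lambda_i$ be the threshold for the $i$-th least-squares
coefficient, measured in standard errors, and let $m=n-k$. The theorem says
that, for a \emph{fixed coordinate} $i$, the two distributions merge uniformly
in the parameters if $\lambda_i/m^{1/2}\to0$. The merging is in total variation
for hard- and soft-thresholding. For adaptive soft-thresholding it is shown
for the distribution functions in the supremum norm, the total variation
version being left open in a footnote. Schneider (2016) continues this
analysis for studentized estimators and confidence intervals, again one
coordinate at a time. We are not aware of an earlier comparison of the joint
distributions, or of matching upper and lower bounds even for one coordinate.

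The present paper provides both. For a first impression, suppose that all
thresholds equal some $\lambda\geq1$ and that the correlation matrix $R$ of the
least-squares estimator has bounded condition number. The maximal total
variation distance between the two distributions of the entire vector is then
of exact order
\[
\min\{1,\,k\lambda/m^{1/2}\}\quad\text{for hard-thresholding},\qquad
\min\{1,\,k\lambda^2/m\}\quad\text{for the other three estimators}.
\]
With $\lambda=(2\log k)^{1/2}$, variance estimation is therefore negligible for
hard-thresholding precisely when $k^2\log k=o(n)$, and for the other
estimators precisely when $k\log k=o(n)$. For general design the order for
hard-thresholding stays the same, while $k\lambda^2$ is replaced by the maximum
over a cube of a quadratic form. The matrix of this form is $R^{-1}$ for
soft-thresholding and $R$ for the Lasso.

\bigskip

Our main findings are the following:

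\begin{itemize}
\item For hard-thresholding, soft-thresholding, and the Lasso the order of the
distance is determined without any condition on design, dimension, or tuning.
This yields necessary and sufficient conditions for uniform closeness.

\item The effect of variance estimation is of first order in
$\hat\sigma/\sigma-1$ for hard-thresholding, but of second order for the other
estimators. Although the three thresholding estimators share one condition for
closeness of a single coordinate, they do not share one for the entire vector.

\item Under consistent tuning, the distance for soft-thresholding and the Lasso
is asymptotically equivalent to an explicit one-dimensional quantity.

\item Uniform closeness in total variation holds for adaptive soft-thresholding
whenever it holds for soft-thresholding. The converse is false for some
ill-conditioned designs.
\end{itemize}

Section \ref{model} sets up the model. Section \ref{FS} contains the
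finite-sample bounds and Section \ref{LS} their large-sample consequences. The
proofs are collected in Section \ref{prfs}, and some elementary facts about
$\hat\sigma$ in the Appendix.

\section{The Model and the Estimators\label{model}}

Let $Y=X\theta+u$, where $X$ is a nonstochastic $n\times k$ matrix of rank
$k\geq1$, $u\sim N(0,\sigma^2I_n)$, $0<\sigma<\infty$, and $m=n-k\geq1$. Write
$\hat\theta_{LS}$ for the least-squares estimator,
$\hat\sigma^2=\|Y-X\hat\theta_{LS}\|_2^2/m$, and
$\xi_i=((X'X/n)^{-1})_{ii}^{1/2}$. Given tuning parameters $\eta_i>0$, put
$t_i=\hat\sigma\xi_i\eta_i$. The hard-, soft-, and adaptive soft-thresholding
estimators have components
\begin{gather*}
\tilde\theta_{H,i}=\hat\theta_{LS,i}\one(|\hat\theta_{LS,i}|>t_i),\qquad
\tilde\theta_{S,i}=\sign(\hat\theta_{LS,i})(|\hat\theta_{LS,i}|-t_i)_+,\\
\tilde\theta_{AS,i}=\hat\theta_{LS,i}(1-t_i^2/\hat\theta_{LS,i}^2)_+ .
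\end{gather*}
The Lasso $\tilde\theta_L$ minimizes
$\|Y-X\theta\|_2^2+2n\hat\sigma\sum_i\xi_i^{-1}\eta_i|\theta_i|$. As the
$\eta_i$ are arbitrary, every choice of positive penalty weights is covered.
The infeasible estimators $\hat\theta_H,\hat\theta_S,\hat\theta_{AS},
\hat\theta_L$ use $\sigma$ in place of $\hat\sigma$. For each of the four types
we study
\[
\Delta=\sup_{\theta\in\R^k,\,0<\sigma<\infty}
\big\|\mathcal{L}_{\theta,\sigma}(\tilde\theta)
-\mathcal{L}_{\theta,\sigma}(\hat\theta)\big\|_{TV},
\]
where $\mathcal{L}$ denotes the distribution and
$\|P-Q\|_{TV}=\sup_A|P(A)-Q(A)|$. A subscript on $\Delta$ indicates the type.
Centering at $\theta$ and nonrandom scaling do not affect $\Delta$.

It is convenient to standardize. Set
\[
Z_i=\frac{n^{1/2}\hat\theta_{LS,i}}{\sigma\xi_i},\qquad
\mu_i=\frac{n^{1/2}\theta_i}{\sigma\xi_i},\qquad
\lambda_i=n^{1/2}\eta_i,\qquad \hs=\hat\sigma/\sigma .
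\]
Then $Z\sim N(\mu,R)$ with a positive definite correlation matrix $R$, and any
such matrix can occur. The variable $\hs$ is independent of $Z$, and
$m\hs^2\sim\chi^2_m$. We denote its density by $\rho_m$. Scaled in the same way
as $Z$, the feasible and the infeasible estimator are $T(Z;\hs\lambda)$ and
$T(Z;\lambda)$. Here $T(z;\lambda)$ applies the respective thresholding rule to
$z_i$ with threshold $\lambda_i$, or, for the Lasso, is the minimizer of
$(b-z)'R^{-1}(b-z)+2\sum_i\lambda_i|b_i|$. If $P_{\mu,s}$ is the distribution of
$T(Z;s\lambda)$, conditioning on $\hs$ as in P\"{o}tscher and Schneider (2011)
gives
\begin{equation}\label{Delta}
\Delta=\sup_{\mu\in\R^k}\Big\|P_{\mu,1}-\int_0^\infty
P_{\mu,s}\,\rho_m(s)\,ds\Big\|_{TV}.
\end{equation}

With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, the bounds are
expressed through
\[
\tau=\sum_{i=1}^k\lambda_i,\qquad
q_S^2=\max_{d\in\{-1,1\}^k}d'\Lambda R^{-1}\Lambda d,\qquad
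q_L^2=\max_{d\in\{-1,1\}^k}d'\Lambda R\Lambda d .
\]
By convexity the maxima may equally be taken over $[-1,1]^k$. Averaging over
$d$ and using $(R^{-1})_{ii}\geq1$ and $|R_{ij}|\leq1$, we see that
\begin{equation}\label{qs}
\|\lambda\|_2\leq q_S,\qquad \|\lambda\|_2\leq q_L\leq\tau .
\end{equation}

\emph{Throughout, $c$ and $C$ are positive universal constants whose values may
change from line to line.} We write $a\asymp b$ for $cb\leq a\leq Cb$. The norm
$\|\cdot\|$ of a matrix is the spectral norm, $\one$ also denotes a vector of
ones, and $\phi$ and $\Phi$ are the standard normal density and distribution
function.

\section{Finite-Sample Bounds\label{FS}}

\emph{Unless stated otherwise, the results of this section hold for all
$n>k\geq1$, all $X$ of rank $k$, and all positive tuning parameters.}

\subsection{Hard-Thresholding}

\begin{theorem}\label{H}
$\Delta_H\asymp\min\{1,\ \tau/m^{1/2}\}$.
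\end{theorem}

The order does not depend on $R$. The effect is of first order because, when
$\hat\sigma<\sigma$, the feasible estimator can take values that the infeasible
one never takes.

\subsection{Soft-Thresholding and the Lasso}

\begin{theorem}\label{SL}
We have
\[
\Delta_S\asymp\min\Big\{1,\ \frac{\tau+q_S+q_S^2}{m}\Big\},\qquad
\Delta_L\asymp\min\Big\{1,\ \frac{\tau+q_L^2}{m}\Big\}.
\]
\end{theorem}

The terms involving $q_S$ and $q_L$ come from the random shrinkage of large
coefficients. The term $\tau$ comes from the change in the probability of
estimating coefficients by zero. When the thresholds are large the first
effect dominates, and we can be more precise. Let $G\sim N(0,1)$ be independent
of $\hs$ and define
\[
\Psi_m(q)=\big\|\mathcal{L}(G+q(\hs-1))-N(0,1)\big\|_{TV}.
\]

\begin{theorem}\label{exact}
Let $(\Delta,q)$ be $(\Delta_S,q_S)$ or $(\Delta_L,q_L)$. Then
\[
\Psi_m(q)\leq\Delta\leq\Psi_m(q)+4(k+k^{1/2}q)/m .
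\]
\end{theorem}

\subsection{Adaptive Soft-Thresholding}

\begin{theorem}\label{AS}
Let $\lambda_*=\min_i\lambda_i$ and
$\omega=\min\{1,\tau\}\min\{1,\lambda_*^2/\log(2k)\}$.

(a) We have
\[
c\min\Big\{1,\ \frac{\tau+\|\lambda\|_2^2+\omega q_S^2}{m}\Big\}
\leq\Delta_{AS}\leq C\min\Big\{1,\ \frac{\tau+q_S+q_S^2}{m}\Big\}.
\]

(b) Let $\kappa\geq1$. If $\|R^{-1}\|\leq\kappa$ or
$\lambda_*^2\geq\kappa^{-1}\log(2k)$, then
$c_\kappa\Delta_S\leq\Delta_{AS}\leq C\Delta_S$, where $c_\kappa>0$ depends only
on $\kappa$.
\end{theorem}

Part (b) covers, in particular, every design when the customary threshold
$(2\log k)^{1/2}$ is used. It is natural to conjecture that
$\Delta_{AS}\asymp\Delta_S$ always. The next result refutes this.

\begin{proposition}\label{counter}
Let $\lambda_i=1$ for all $i$. For every $k\geq2$ there is a correlation matrix
$R$ such that, for all $m\geq1$,
\[
\Delta_{AS}\leq C\Big(\frac{q_S^2}{m\log k}\Big)^{1/2}.
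\]
\end{proposition}

Together with Theorems \ref{SL} and \ref{AS}(a), this shows that along these
designs $\Delta_{AS}\to0$ if and only if $q_S^2/(m\log k)\to0$, whereas
$\Delta_S\to0$ if and only if $q_S^2/m\to0$. The logarithm in $\omega$ is
therefore needed and has the right power.

\subsection{Remarks}

\begin{remark}\label{sub}\normalfont\emph{(Subvectors)}
The proofs use only (\ref{Delta}), and no relation between $m$ and the dimension
of $Z$. For the three thresholding estimators the theorems thus apply to any
set $J$ of coordinates, with $(k,R,\lambda)$ replaced by
$(|J|,R_{JJ},\lambda_J)$ and $m$ unchanged. For the single coordinate $i$ we
obtain
\[
\Delta_H\asymp\min\{1,\lambda_i/m^{1/2}\},\qquad
\Delta_S\asymp\Delta_{AS}\asymp\min\{1,(\lambda_i+\lambda_i^2)/m\}.
\]
Each of these tends to zero if and only if $n^{1/2}\eta_i/(n-k)^{1/2}\to0$. This
contains the theorem of P\"{o}tscher and Schneider (2011), supplies its exact
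rate, and gives the total variation statement for adaptive soft-thresholding
that was left open there.
\end{remark}

\begin{remark}\normalfont\emph{(What is not proved)}
For a given design that satisfies neither condition in Theorem \ref{AS}(b), we
do not determine the exact order of $\Delta_{AS}$. If $\lambda_*\geq1$, our
bounds differ by at most a factor $C\log(2k)$. The adaptive Lasso is covered
only for diagonal $X'X$, where it equals adaptive soft-thresholding. We have
not tried to optimize the universal constants.
\end{remark}

\section{Large-Sample Results\label{LS}}

Now let $k$, $X$, and the $\eta_i$ depend on $n$ in an arbitrary way. If
$\Delta\to0$, every limit theorem for a statistic computed from the infeasible
estimator, under any sequence of parameters, also holds for the feasible one.

\begin{corollary}\label{cor}
(a) $\Delta_H\to0$ if and only if $\tau=o(m^{1/2})$.

(b) $\Delta_S\to0$ if and only if $\tau+q_S^2=o(m)$, and $\Delta_L\to0$ if and
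only if $\tau+q_L^2=o(m)$.

(c) $\Delta_S\to0$ implies $\Delta_{AS}\to0$. The converse holds if the
hypothesis of Theorem \ref{AS}(b) is met with a fixed $\kappa$.

(d) Let $(\Delta,q)$ be $(\Delta_S,q_S)$ or $(\Delta_L,q_L)$. Suppose
$k/q^2\to0$, which is the case under consistent tuning, i.e., if
$\lambda_*\to\infty$. Then $\Delta/\Psi_m(q)\to1$. If in addition
$q^2/m\to\beta\in[0,\infty]$, then

\qquad 1. $\beta=0$ implies $\Delta=(1+o(1))\,\phi(1)q^2/(2m)$.

\qquad 2. $0<\beta<\infty$ implies
$\Delta\to\|N(0,1)-N(0,1+\beta/2)\|_{TV}$.

\qquad 3. $\beta=\infty$ implies $\Delta\to1$.
\end{corollary}

Two examples illustrate the corollary. First, let $k/n$ converge to a limit in
$(0,1)$, and let all $\lambda_i$ equal $\lambda$ with $1\leq\lambda=o(n^{1/2})$.
For the thresholding estimators every single coordinate then satisfies the
condition in Remark \ref{sub}. Nevertheless $\Delta$ stays bounded away from
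zero for all four estimators and all designs. Second, let all off-diagonal
entries of $R$ equal a fixed number in $(0,1)$, again with a common
$\lambda\geq1$. Then $q_S^2$ is of order $k\lambda^2$ while $q_L^2$ is of order
$k^2\lambda^2$. So soft-thresholding and the Lasso, which agree for orthogonal
design, can react very differently to variance estimation.

\section{Proofs\label{prfs}}

We write $K=R^{-1}$ and $\gamma=1-E\hs$, and $\phi_R$ for the density of
$N(0,R)$. The symbol $q$ stands for $q_L$ in case of the Lasso and for $q_S$
otherwise. Dots denote derivatives with respect to $s$. Lemma \ref{chi} in the
Appendix, in particular $E(\hs-1)^2=2\gamma\asymp1/m$, is used freely.

\subsection{Auxiliary Results: Upper Bounds\label{up}}

For soft-thresholding, the Lasso, and adaptive soft-thresholding we construct
bijections $\psi_s$ of $\R^k$, $s>0$, such that $\psi_1$ is the identity and
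$T(\psi_s(x);s\lambda)=T(x;\lambda)$. The density of $\psi_s^{-1}(Z)$ is
\[
p_s(x)=\phi_R(\psi_s(x)-\mu)\det D\psi_s(x).
\]
Since $P_{\mu,s}$ is the image of $p_s$ under the map $T(\cdot;\lambda)$, which
does not involve $s$,
\begin{equation}\label{dp}
\Delta\leq\tfrac12\sup_\mu\|Ep_{\hs}-p_1\|_1 .
\end{equation}

\emph{Soft-thresholding and the Lasso.} The construction is a version of the
estimator augmentation of Zhou (2014). Put $M=I$ for soft-thresholding and
$M=R$ for the Lasso. By the Kuhn--Tucker conditions, for each $s>0$ every
$z\in\R^k$ has a unique representation $z=b+sM\Lambda y$ with $y\in[-1,1]^k$ and
$y_i=\sign(b_i)$ whenever $b_i\neq0$, and then $b=T(z;s\lambda)$. For
$x=b+M\Lambda y$ define
\[
v(x)=M\Lambda y,\qquad \psi_s(x)=x+(s-1)v(x).
\]
On each of the finitely many polyhedral sets where $\sign(b)$ is constant, $v$
is affine. If $A=\{i:b_i=0\}$ there, then $v_A=x_A$ and $y_{A^c}$ is constant.
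Hence $Dv$ maps $h$ to $M_{\cdot A}M_{AA}^{-1}h_A$, which is idempotent of rank
$N_0=|A|$. Thus $\det D\psi_s=s^{N_0}$. With $W=v'K(x-\mu)$ and
$w^2=v'Kv\leq q^2$ we obtain
\begin{equation}\label{LR}
p_s/p_1=s^{N_0}\exp\{-(s-1)W-(s-1)^2w^2/2\}.
\end{equation}

\emph{Adaptive soft-thresholding.} Here $\psi_s$ acts coordinatewise. Dropping
the index $i$, put $\psi_s(x)=sx$ for $|x|\leq\lambda$, and
\[
\psi_s(x)=\sign(x)\{t+(t^2+4s^2\lambda^2)^{1/2}\}/2,\qquad
t=|x|-\lambda^2/|x|,\quad\text{for }|x|>\lambda .
\]

In all three cases $\psi_s(x)-x$, $\det D\psi_s(x)$, and their first two
$s$-derivatives are bounded in $x$, locally uniformly in $s$. We may therefore
differentiate $\int p_s=1$ twice under the integral. Let $\ell$ and $\dot\ell$
be the first two derivatives of $\log p_s$ at $s=1$, evaluated at $x=Z$. Then
\begin{equation}\label{info}
E\ell=0,\qquad E\ell^2=-E\dot\ell,\qquad \|\dot p_1\|_1=E|\ell|,\qquad
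\|\ddot p_1\|_1=E|\ell^2+\dot\ell|\leq2E|\dot\ell| .
\end{equation}

\begin{lemma}\label{upper}
For soft-thresholding, the Lasso, and adaptive soft-thresholding,
$\Delta\leq C(\tau+q+q^2)/m$.
\end{lemma}

\pf{Proof}We first show that, for all $\mu$ and $\lambda$,
\begin{equation}\label{der}
\|\dot p_1\|_1\leq C(\tau+q),\qquad\|\ddot p_1\|_1\leq C(\tau+q+q^2).
\end{equation}
We use the following observation. If $Ee^{-hW}\leq e^{h^2q^2/2}$ for all
$h\geq0$, then $\Pr(W<-t)\leq e^{-t^2/(2q^2)}$ for $t>0$, and so
\begin{equation}\label{subg}
E|W|=EW+2E(-W)_+\leq EW+3q .
\end{equation}

Consider soft-thresholding and the Lasso. We claim that
$\Pr(b_i=0)\leq\lambda_i$ for $b=T(Z;\lambda)$. This is obvious for
soft-thresholding. For the Lasso put $\tilde Z=KZ$, and let $b^{(i)}$ minimize
the objective function subject to a zero $i$-th coordinate. Then $b^{(i)}$
depends only on $(\tilde Z_j)_{j\neq i}$, and $b_i=0$ if and only if
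$|\tilde Z_i-(Kb^{(i)})_i|\leq\lambda_i$. Given $(\tilde Z_j)_{j\neq i}$, the
variable $\tilde Z_i$ is normal with variance $1/R_{ii}=1$. The claim follows,
and $EN_0\leq\tau$. By (\ref{LR}),
\begin{equation}\label{score}
\ell=N_0-W,\qquad\dot\ell=-N_0-w^2,
\end{equation}
so $EW=EN_0$. Taking expectations in (\ref{LR}) with $s=1+h\geq1$ shows that
(\ref{subg}) applies. Now (\ref{der}) follows from (\ref{info}).

Consider adaptive soft-thresholding. Let $g(x)=(g_i(x_i))_{i\leq k}$, where each
$g_i$ is nondecreasing and Lipschitz with $|g_i|\leq\lambda_i$, and let
$\partial g_i$ be its derivative. Then
$\sum_iE\partial g_i(Z_i)\leq2\phi(0)\tau\leq\tau$. By Gaussian integration by
parts this sum is the mean of $W_g=g(Z)'K(Z-\mu)$. For $h\geq0$ the map
$x\mapsto x+hg(x)$ is a bijection with Jacobian at least $1$, so
\[
1\geq\int\phi_R(x+hg(x)-\mu)\,dx\geq e^{-h^2q^2/2}Ee^{-hW_g}.
\]
Hence $E|W_g|\leq\tau+3q$ by (\ref{subg}). Now let $v=\dot\psi_1$ and
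$a=\ddot\psi_1$. Coordinatewise, $v=x$ and $a=0$ for $|x|\leq\lambda$, while for
$|x|>\lambda$
\[
v=\sign(x)\lambda r,\qquad a=\sign(x)\lambda(r-r^3),\qquad
r=2\lambda|x|/(x^2+\lambda^2).
\]
The functions $g^{(0)}=\max\{-\lambda,\min\{x,\lambda\}\}$ and
$g^{(j)}=\sign(x)\lambda(1-r^j)\one(|x|>\lambda)$, $j=1,3$, are of the type just
considered. We have $v=g^{(0)}-g^{(1)}$, $a=g^{(3)}-g^{(1)}$, and
$|\partial v_i|\leq1$. Since
\[
\ell=\sum_i\partial v_i-v'K(Z-\mu),\qquad
\dot\ell=\sum_i\{\partial a_i-(\partial v_i)^2\}-v'Kv-a'K(Z-\mu),
\]
(\ref{der}) again follows from (\ref{info}).

Indicate the tuning vector by a superscript. In all three cases
$\psi^\lambda_s=\psi^{t\lambda}_{s/t}\circ\psi^\lambda_t$. A change of variables
and (\ref{der}), applied to $t\lambda$, give
\[
\|\ddot p^{\lambda}_t\|_1=t^{-2}\|\ddot p_1^{t\lambda}\|_1
\leq C\{(\tau+q)/t+q^2\}\qquad(t>0).
\]
As $\int_1^s(s-t)t^{-1}dt=s\log s-s+1\leq(s-1)^2$ for all $s>0$, Taylor's formula
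yields
\[
\|Ep_{\hs}-p_1\|_1\leq\gamma\|\dot p_1\|_1+C(\tau+q+q^2)E(\hs-1)^2 .
\]
The lemma follows from (\ref{dp}).\done

\subsection{Auxiliary Results: Lower Bounds}

For a probability measure $\pi$ on $\R^k$, called a prior, let
$P^\pi_s=\int P_{\mu,s}\,\pi(d\mu)$. We write $Z=\mu+V$ with $V\sim N(0,R)$
independent of $\mu$. The first two lemmata hold for all four estimators.

\begin{lemma}\label{prior}
For every prior $\pi$ and $0<s\leq1$ we have
$\|P^\pi_s-EP^\pi_{s\hs}\|_{TV}\leq\Delta$. In particular, $\Delta$ does not
increase if $\lambda$ is replaced by $s\lambda$.
\end{lemma}

\pf{Proof}We have $T(Z;st\lambda)=sT(Z/s;t\lambda)$ for all $t>0$. The vector
$Z/s$ is distributed as $\mu^*+V$, where $\mu^*$ is the sum of $\mu/s$ and an
independent $N(0,(s^{-2}-1)R)$ vector. Condition on $\mu^*$ and use
(\ref{Delta}).\done

The next lemma converts a first-order statement, that two nearby thresholds can
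be told apart, into a second-order lower bound. It is in the spirit of the
Landau--Kolmogorov inequality between the first two derivatives of a bounded
function.

\begin{lemma}\label{amp}
Let $\delta,h\in(0,1/2]$. Suppose that, with $\delta\lambda/8$ in place of
$\lambda$, some prior satisfies $\|P^\pi_1-P^\pi_{1-h}\|_{TV}\geq\delta$. Then,
for the original $\lambda$,
\[
\Delta\geq c\,\delta^3\min\{1,(mh^2)^{-1}\}.
\]
\end{lemma}

\pf{Proof}Put $s_2=\delta/8$ and $s_1=(1-h)s_2$. In terms of the original
$\lambda$, there is a set $A$ such that $f(s)=P^\pi_s(A)$ satisfies
$|f(s_2)-f(s_1)|\geq\delta$. Let $\Pi_j=\hs_1\cdots\hs_j$ be the product of $j$
independent copies of $\hs$. Fix $s\leq1$, and let $\iota$ be the first index
with $s\Pi_\iota>1$. By Lemma \ref{prior}, each step before $\iota$ changes the
conditional expectation of $f$ by at most $\Delta$. Hence
$|Ef(s\Pi_{\min\{j,\iota\}})-f(s)|\leq j\Delta$. Since $E\hs\leq1$, the sequence
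$\Pi_j$ is a nonnegative supermartingale, so $\Pr(\iota<\infty)\leq s$. Thus
\[
|Ef(s\Pi_j)-f(s)|\leq j\Delta+s .
\]
Let $h^*=\log(s_2/s_1)\leq2h$. We can pass from $s_1\Pi_j$ to $s_2\Pi_j$ by
adding $h^*/j$ to each $\log\hs_i$. The location family of $\log\hs$ has Fisher
information $2m$, so the family $(\log\hs_i+t/j)_{i\leq j}$ has information
$2m/j$ for $t$. Therefore
\[
\|\mathcal{L}(s_1\Pi_j)-\mathcal{L}(s_2\Pi_j)\|_{TV}
\leq(h^*/2)(2m/j)^{1/2}\leq h(2m/j)^{1/2}.
\]
Altogether $\delta\leq2j\Delta+\delta/4+h(2m/j)^{1/2}$. With
$j=\lceil32mh^2/\delta^2\rceil$ we get $\Delta\geq\delta/(4j)$.\done

\begin{lemma}\label{psi}
For soft-thresholding and the Lasso,
$\Delta\geq\Psi_m(q)\geq c\min\{1,(q+q^2)/m\}$.
\end{lemma}

\pf{Proof}Let $d$ attain the maximum defining $q$, take $\mu=td$, and let
$t\to\infty$. For each $s$ we have $T(Z;s\lambda)=Z-sM\Lambda d$ with probability
tending to one. So $\Delta$ is at least the distance between the distributions
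of $V$ and $V-(\hs-1)M\Lambda d$. After multiplication by $K^{1/2}$ and a
rotation, this distance is seen to be $\Psi_m(q)$.

Comparing characteristic functions at $a/q$, where $0<a\leq q$, gives
$\Psi_m(q)\geq c|Ee^{ia(\hs-1)}-1|$. Furthermore,
\[
|E\sin(a(\hs-1))|\geq a\gamma-Ca^3m^{-3/2},\qquad
1-E\cos(a(\hs-1))\geq a^2\gamma-Ca^4m^{-2}.
\]
For a small universal $a_0>0$, use $a=\min\{q,a_0\}$ in the first bound and
$a=\min\{q,a_0m^{1/2}\}$ in the second. This gives
$\Psi_m(q)\geq c\min\{q,1\}/m$ and $\Psi_m(q)\geq c\min\{1,q^2/m\}$, as
required.\done

\begin{lemma}\label{small}
For soft-thresholding, the Lasso, and adaptive soft-thresholding,
$\Delta\geq c\min\{1,\tau\}/m$.
\end{lemma}

\pf{Proof}By Lemma \ref{prior} we may assume $\tau\leq1/20$. Let $F(s)$ be the
probability under $P^\pi_s$ that no coordinate is zero. It suffices to find a
prior with
\begin{equation}\label{F}
-\dot F(1)\geq0.45\tau,\qquad\sup_{s>0}|\ddot F(s)|\leq5\tau^2,
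\end{equation}
for then
$\Delta\geq EF(\hs)-F(1)\geq\gamma(0.45\tau-5\tau^2)\geq\gamma\tau/5$.

For the two thresholding estimators take $\pi=N(0,I)$. Conditioning on $V$ gives
$F(s)=E\prod_i(1-r_i(s))$ with
$r_i(s)=\Phi(s\lambda_i-V_i)-\Phi(-s\lambda_i-V_i)$. We have
$r_i(1)\leq\lambda_i$, $0\leq\dot r_i\leq\lambda_i$,
$|\ddot r_i|\leq\lambda_i^2$, and
$E\dot r_i(1)=2^{1/2}\lambda_i\phi(\lambda_i/2^{1/2})\geq\lambda_i/2$. Hence
$-\dot F(1)\geq(1-\tau)\tau/2$ and $|\ddot F|\leq\tau^2$.

For the Lasso take $\mu=0$. A value $b$ without zero coordinates corresponds to
$Z=b+sR\Lambda d$, where $d=\sign(b)$. Integrating $\phi_R(b+sR\Lambda d)$ over
$b$ gives
\[
F(s)=E\exp(-sU-s^2Q/2),\qquad U=\sum_i\lambda_i|V_i|,\quad
Q=\sign(V)'\Lambda R\Lambda\sign(V)\leq\tau^2 .
\]
Here $EU\geq0.79\tau$ and $EU^2\leq\tau^2$. Thus
$-\dot F(1)\geq e^{-\tau^2/2}E(U-U^2)\geq0.7\tau$. Moreover,
$\ddot F(s)=E\{(U+sQ)^2-Q\}e^{-sU-s^2Q/2}$ lies between $-\tau^2$ and
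$2EU^2+2EQ\leq4\tau^2$, because $xe^{-x/2}\leq1$. This proves (\ref{F}).\done

We next use the paving theorem of Marcus, Spielman and Srivastava (2015,
Section 6). It states that for every $\epsilon>0$ there is an integer $r$,
depending only on $\epsilon$, such that the index set of any symmetric matrix
$H$ with zero diagonal can be partitioned into at most $r$ sets $J$ with
$\|H_{JJ}\|\leq\epsilon\|H\|$.

\begin{lemma}\label{pave}
There is a universal $\delta_0\in(0,1/2]$ with the following property. Let
$B=\tau+\|\lambda\|_2^2\geq4$ and $h=B^{-1/2}$. For adaptive soft-thresholding
some prior satisfies $\|P^\pi_1-P^\pi_{1-h}\|_{TV}\geq\delta_0$. The same is
true for soft-thresholding if $\|\lambda\|_2^2\leq\delta_0^2B$.
\end{lemma}

\pf{Proof}The matrix $K_0=(R+I)^{-1}$ satisfies $0\leq K_0\leq I$, and its
diagonal entries are at least $1/2$. Its off-diagonal part has norm at most $1$.
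Pave this part with $\epsilon=1/4$. One of the blocks, $J$ say, satisfies
\[
\Gamma:=((K_0)_{JJ})^{-1}\leq4I,\qquad
\sum_{i\in J}(\lambda_i+\lambda_i^2)\geq B/r .
\]
Let $\zeta\sim N(0,I_k)$ and $\zeta^*\sim N(0,4I-\Gamma)$ be independent. For a
large number $t$, define the prior by $\mu_J=\lambda_J+\zeta_J+\zeta^*$ and
$\mu_{J^c}=t\one+\zeta_{J^c}$. Put $U=Z_{J^c}-t\one$. The distribution of
$(U,Z_J)$ is Gaussian, does not depend on $t$, and has covariance matrix at
least $I$. Given $U$, the $Z_i$, $i\in J$, are \emph{independent}
$N(\lambda_i+\nu_i,4)$, where $\nu_i=E(V_i+\zeta_i\mid U)$ has mean zero and
variance at most $2$.

Let $Q_s$ be the joint distribution of $U$ and the indicators
$\one(|Z_i|\leq s\lambda_i)$, $i\in J$, and put
$r_i(s)=\Pr(|Z_i|\leq s\lambda_i\mid U)$. Then $r_i(1)\leq\min\{1,\lambda_i\}$.
Since $h\lambda_i\leq1$, we have $r_i(1)-r_i(1-h)\geq ch\lambda_i$ when
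$|\nu_i|\leq3$. In that case
\[
\big(r_i(1)^{1/2}-r_i(1-h)^{1/2}\big)^2
\geq\frac{(r_i(1)-r_i(1-h))^2}{4r_i(1)}\geq ch^2(\lambda_i+\lambda_i^2).
\]
Now $\Pr(|\nu_i|>3)\leq2/9$. By Markov's inequality, with probability at least
$1/2$ the indices with $|\nu_i|\leq3$ carry at least half of
$\sum_{i\in J}(\lambda_i+\lambda_i^2)$. On this event the Hellinger affinity of
the two conditional product distributions is at most $e^{-c/r}$. Consequently
\[
\|Q_1-Q_{1-h}\|_{TV}\geq(1-e^{-c/r})/2=:3\delta_0 .
\]

The indicators are functions of $T=T(Z;s\lambda)$, and it remains to recover $U$
from $T$. For adaptive soft-thresholding and $i\notin J$,
$T_i-t=U_i-s^2\lambda_i^2/(t+U_i)$ with probability tending to one as
$t\to\infty$. This function of $U_i$ tends to the identity, together with its
derivative, locally uniformly. By Scheff\'{e}'s Lemma, $(T_{J^c}-t\one,Z_J)$
converges to $(U,Z_J)$ in total variation for $s=1$ and $s=1-h$. So
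$\|P^\pi_1-P^\pi_{1-h}\|_{TV}\geq3\delta_0-o(1)$. For soft-thresholding,
$T_{J^c}-t\one+\lambda_{J^c}=U+(1-s)\lambda_{J^c}$ with probability tending to
one. This shift changes the distribution of $(U,Z_J)$ by at most
$h\|\lambda\|_2\leq\delta_0$ in total variation. So
$\|P^\pi_1-P^\pi_{1-h}\|_{TV}\geq2\delta_0-o(1)$.\done

For the Lasso we need the inequality of Brascamp and Lieb (1976): under a
probability density proportional to $e^{-\varphi}$ on a convex set, where
$\varphi$ has positive definite Hessian $D^2\varphi$, every smooth $f$ satisfies
$\Var f\leq E\,\nabla f'(D^2\varphi)^{-1}\nabla f$.

\begin{lemma}\label{lasso}
There is a universal $\tau_0$ such that, for the Lasso, $\tau\geq\tau_0$ and
$q_L^2\leq\tau/200$ imply $\|P_{0,1}-P_{0,1-h}\|_{TV}\geq1/2$ with
$h=(480/\tau)^{1/2}\leq1/2$.
\end{lemma}

\pf{Proof}Let $\mu=0$ and $H=\Lambda R\Lambda$. Write $Z=b+R\Lambda y$ as in
Section \ref{up}. Then $W=y'\Lambda Z\geq\sum_i\lambda_i|b_i|$. Also
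$\sum_i\lambda_i|Z_i-b_i|=\max_{d}d'Hy\leq q^2$. By (\ref{score}),
\[
N_0=\ell+W\geq\sum_i\lambda_i|Z_i|-q^2-|\ell|,\qquad E\ell^2\leq\tau+q^2 .
\]
The variable $\sum_i\lambda_i\one(|Z_i|\leq1/10)$ has mean at most $0.08\tau$, so
it exceeds $\tau/2$ with probability at most $0.16$. Hence
$\sum_i\lambda_i|Z_i|\geq\tau/20$ with probability at least $0.84$. For large
$\tau_0$, Chebyshev's inequality gives $|\ell|\leq\tau/200$ with probability at
least $0.91$. Thus $\mathcal{E}=\{b:N_0\geq\tau/25\}$ satisfies
$P_{0,1}(\mathcal{E})\geq3/4$.

Fix a sign pattern for $b$, with zero set $A$. Substituting $z=b+sR\Lambda y$
shows that on this set $P_{0,s}$ has, with respect to Lebesgue measure in
$b_{A^c}$, the density
\[
f_s(b)=f^*(b)\,s^{N_0}\exp\Big(-s\sum_i\lambda_i|b_i|+g(s)\Big),\qquad
g(s)=\log\int_{[-1,1]^A}e^{-s^2y'Hy/2}\,dy_A .
\]
Here $y_{A^c}=\sign(b_{A^c})$, and $f^*$ does not depend on $s$. Let $E_s$ and
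$\Var_s$ refer to the probability density proportional to the integrand. Then
$\ddot g=-E_sy'Hy+s^2\Var_s(y'Hy)$. The Brascamp--Lieb inequality gives
\[
s^2\Var_s(y'Hy)\leq4E_s(Hy)_A'H_{AA}^{-1}(Hy)_A\leq4E_sy'Hy ,
\]
so $\ddot g\leq3q^2$. On $\mathcal{E}$ and for $s\leq1$, the second derivative of
$\log f_s$ is therefore at most $-N_0+3q^2\leq-\tau/40$. It follows that on
$\mathcal{E}$
\[
(f_1f_{1-h})^{1/2}\leq f_{1-h/2}\exp(-h^2\tau/320)=e^{-3/2}f_{1-h/2}.
\]
Hence $\int\min\{f_1,f_{1-h}\}\leq P_{0,1}(\mathcal{E}^c)+e^{-3/2}<1/2$.\done

\begin{lemma}\label{far}
Put $\omega_0=\min\{1,\lambda_*/(\log(2k))^{1/2}\}$ and suppose
$\omega_0q_S\geq96$. For adaptive soft-thresholding there is a $\mu$ with
$\|P_{\mu,1}-P_{\mu,1-h}\|_{TV}\geq1/2$, where $h=48/(\omega_0q_S)$.
\end{lemma}

\pf{Proof}Let $d$ attain the maximum defining $q=q_S$, and put $a=K\Lambda d$.
Reversing the sign of $d_i$ cannot increase the quadratic form, which implies
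$d_ia_i\geq\lambda_iK_{ii}>0$. Also $\sum_i\lambda_id_ia_i=a'Ra=q^2$. Take
$\mu_i=d_it_i$ with $t_i=8\max\{\lambda_i,(\log(2k))^{1/2}\}$. The event that
$|V_i|\leq t_i/2$ for all $i$ has probability at least
$1-(2k)^{-7}\geq1-1/128$. We argue on this event.

Let $Z_i^*$ be the solution of $z-\lambda_i^2/z=T_i(Z;s\lambda)$ with
$|z|>\lambda_i$. It is computed from the estimator without knowledge of $s$. For
$s=1$ we have $Z^*=Z$. The function $z-\lambda_i^2/z$ has slope between $1$ and
$2$ for $|z|>\lambda_i$. For $s=1-h$ we therefore get
\[
d_i(Z^*_i-Z_i)\geq\frac{(1-s^2)\lambda_i^2}{2|Z_i|}
\geq\frac{h\lambda_i^2}{3t_i}\geq\frac{h\omega_0\lambda_i}{24}.
\]
Thus $a'(Z^*-\mu)$ equals $a'V\sim N(0,q^2)$ for $s=1$, and is at least $a'V+2q$
for $s=1-h$. The probabilities of $\{a'(Z^*-\mu)>q\}$ in the two cases differ by
at least $\Phi(1)-\Phi(-1)-1/64>1/2$.\done

\subsection{Proofs for Section \ref{FS}}

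\pf{Proof of Theorem \ref{H}}The two estimators agree unless some $|Z_i|$ lies
between $\lambda_i$ and $\hs\lambda_i$. Hence
$\Delta_H\leq2\phi(0)\tau E|\hs-1|\leq C\tau/m^{1/2}$.

For the lower bound take the prior $N(\lambda,I)$. Put
$l_i=\min\{1,\lambda_i/(2m^{1/2})\}$ and $l=\sum_il_i$. Let $N_1$ be the number of
indices with $\lambda_i-l_i<Z_i\leq\lambda_i$. As $Z_i\sim N(\lambda_i,2)$, we
have $EN_1\geq cl$. Given $V$, the events counted are independent with
probabilities at most $l_i$, so $EN_1^2\leq l+l^2$. Therefore
\[
\Pr(N_1\geq1)\geq(EN_1)^2/EN_1^2\geq c\min\{1,l\}\geq c\min\{1,\tau/m^{1/2}\}.
\]
The event $\{\hs\leq1-1/(2m^{1/2})\}$ is independent of $N_1$ and has probability
at least $c$. If it occurs and $N_1\geq1$, then
$0<T_i(Z;\hs\lambda)\leq\lambda_i$ for some $i$. This is impossible for
$T(Z;\lambda)$. Lemma \ref{prior} with $s=1$ completes the proof.\done

\pf{Proof of Theorem \ref{SL}}The upper bounds follow from Lemma \ref{upper} and
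(\ref{qs}). In view of Lemma \ref{psi}, it remains to show that
$\Delta\geq c\min\{1,\tau/m\}$. By Lemma \ref{small} we may assume that $\tau$
exceeds any given universal constant.

For soft-thresholding consider the tuning vector $\delta_0\lambda/8$, for which
then $B\geq4$. If it violates the last condition of Lemma \ref{pave}, then
$q_S^2\geq\|\lambda\|_2^2\geq c\tau$, and Lemma \ref{psi} gives the claim.
Otherwise the claim follows from Lemmata \ref{pave} and \ref{amp}, since
$h^{-2}\geq c\tau$.

For the Lasso consider $\lambda/16$. If it violates the condition
$q_L^2\leq\tau/200$ of Lemma \ref{lasso}, then $q_L^2\geq c\tau$ for the original
$\lambda$, and Lemma \ref{psi} applies. Otherwise use Lemma \ref{lasso}, and
Lemma \ref{amp} with $\delta=1/2$.\done

\pf{Proof of Theorem \ref{exact}}The lower bound is in Lemma \ref{psi}. For the
upper bound we dominate the family $(p_s)$, in the sense of Blackwell (1953), by
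a family that depends on neither $\mu$ nor $R$, except through $q$. Evaluate
$N_0,W,w$ in (\ref{LR}) at $Z$. Given $Z$, let $G\sim N(0,1)$ be independent of a
Gamma variable $\Gamma^*$ with shape $k-N_0$ and rate $1$ (equal to zero if
$N_0=k$). Put
\[
W^*=W+(q^2-w^2)^{1/2}G+\Gamma^*,\qquad
r_s(x)=s^k\exp\{-(s-1)x-(s-1)^2q^2/2\}.
\]
Since $E(e^{-(s-1)\Gamma^*}\mid Z)=s^{N_0-k}$, (\ref{LR}) gives
$E(r_s(W^*)\mid Z)=p_s(Z)/p_1(Z)$. In particular $Er_s(W^*)=1$ for all $s>0$. This
determines the Laplace transform of $W^*$ on $(-1,\infty)$, and shows that $W^*$
is distributed as $\Gamma_k+qG$, with $\Gamma_k$ an independent Gamma variable of
shape $k$.

Let $g_s$ be the Gamma density with shape $k$ and rate $s$, and let
$h_s=\phi(\cdot+(s-1)q)$. Then $r_s(x+qy)=g_s(x)h_s(y)/(g_1(x)h_1(y))$. By the
conditional Jensen inequality,
\[
\|Ep_{\hs}-p_1\|_1\leq E\Big|\int r_s(W^*)\rho_m(s)\,ds-1\Big|
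=\|E(g_{\hs}\otimes h_{\hs})-g_1\otimes h_1\|_1 .
\]
The right-hand side is at most
\[
\|Eh_{\hs}-h_1\|_1+\|Eg_{\hs}-g_1\|_1
+E\big(\|g_{\hs}-g_1\|_1\|h_{\hs}-h_1\|_1\big).
\]
The first term equals $2\Psi_m(q)$. The family $g_s$ has Fisher information
$k/s^2$, and $\|\dot g_s\|_1\leq k^{1/2}/s$, $\|\ddot g_s\|_1\leq2k/s^2$. So the
second term is at most $\gamma k^{1/2}+2kE(\hs-1-\log\hs)\leq3k/m$. Finally,
$\|g_s-g_1\|_1\leq\min\{2,k^{1/2}|\log s|\}\leq4k^{1/2}|s-1|$ and
$\|h_s-h_1\|_1\leq q|s-1|$. So the third term is at most $8k^{1/2}q/m$. Now apply
(\ref{dp}).\done

\pf{Proof of Theorem \ref{AS}}(a) The upper bound is Lemma \ref{upper}. If the
tuning vector $\delta_0\lambda/8$ satisfies $B\geq4$, Lemmata \ref{pave} and
\ref{amp} give
\begin{equation}\label{ASB}
\Delta_{AS}\geq c\min\{1,(\tau+\|\lambda\|_2^2)/m\}.
\end{equation}
Otherwise $\tau\leq C$, hence $\|\lambda\|_2^2\leq C\tau$, and (\ref{ASB})
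follows from Lemma \ref{small}. Next, replacing $\lambda$ by $\lambda/16$ reduces
$\omega_0q_S$ by a factor of at most $256$. If $\omega_0q_S\geq96\cdot256$,
Lemmata \ref{far} and \ref{amp} thus give
$\Delta_{AS}\geq c\min\{1,\omega_0^2q_S^2/m\}$, and $\omega\leq\omega_0^2$. In the
opposite case $\omega q_S^2\leq C\tau$, and (\ref{ASB}) suffices.

(b) If $\|R^{-1}\|\leq\kappa$, then $q_S^2\leq\kappa\|\lambda\|_2^2$ and
$q_S\leq\kappa^{1/2}\tau$. If $\lambda_*^2\geq\kappa^{-1}\log(2k)$, then $\omega$
and $q_S$ are bounded below in terms of $\kappa$. In either case the claim
follows from (a) and Theorem \ref{SL}.\done

\pf{Proof of Proposition \ref{counter}}For $0<\delta<1$ let
\[
R=\alpha^{-1}\{I-(1-\delta^2)\one\one'/k\},\qquad\alpha=1-(1-\delta^2)/k .
\]
This is a correlation matrix with $\sum_j|R_{ij}|\leq2$. Its inverse is
$K=\alpha\{I+(\delta^{-2}-1)\one\one'/k\}$. Hence
$q^2\geq\one'K\one=\alpha k/\delta^2$, and
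\begin{equation}\label{Kw}
x'Kx\leq\|x\|_2^2+q^2(\one'x/k)^2\qquad(x\in\R^k).
\end{equation}

Let $|f|\leq1$ be continuously differentiable with bounded gradient. Put
$f_s=f(T(\cdot;s\one))$ and $F(s)=Ef_s(Z)$, and let $1/2\leq s\leq3/2$. Define
$v_i=2sz_i/(z_i^2+s^2)$ for $|z_i|>s$ and $v_i=z_i/s$ otherwise, so that
$|v_i|\leq\min\{1,3/|z_i|\}$. The function $F$ is Lipschitz, and differentiation
gives $\dot F(s)=-E\,v'\nabla f_s(Z)$. The $i$-th partial derivative of $f_s$
vanishes where $|z_i|<s$. We may therefore replace $v$ by
\[
\bar v=v-\frac{\one'v}{1+\one'\chi}\,\chi,\qquad\chi_i=(1/2-|z_i|)_+ .
\]
The field $\bar v$ is bounded and Lipschitz, with bounds depending only on $k$.
Integration by parts gives
$|\dot F(s)|\leq E|\bar v'K(Z-\mu)-\operatorname{div}\bar v|$. By the
second-order Stein formula (Stein (1981), Bellec and Zhang (2021)), the second
moment of the variable inside the absolute value is
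$E\bar v'K\bar v+E\operatorname{tr}((D\bar v)^2)$. Since
$\one'\bar v=\one'v/(1+\one'\chi)$, (\ref{Kw}) yields
\[
\dot F(s)^2\leq C_k+q^2D^*,\qquad D^*=E\frac{k^{-1}\|v\|_2^2}{(1+\one'\chi)^2},
\]
where $C_k$ depends only on $k$.

We show that $D^*\leq C/\log k$ for every $\mu$. Let
$J=\{i:|\mu_i|\leq(\log k)^{1/2}/2\}$. For $i\notin J$ we have
\[
Ev_i^2\leq\Pr(|V_i|>|\mu_i|/2)+36/\mu_i^2\leq160/\log k .
\]
This settles the case $|J|<k^{1/2}$. If $|J|\geq k^{1/2}$, let $N_2$ count the
$i\in J$ with $|Z_i|\leq1/4$. Each of these events has probability at least
$ck^{-1/4}$, so $EN_2\geq ck^{1/4}$. The correlation between a function of $Z_i$
and a function of $Z_j$ is at most $|R_{ij}|$ in absolute value (Gebelein
(1941)), so $\Var N_2\leq2EN_2$. Since $\one'\chi\geq N_2/4$, Chebyshev's
inequality gives $D^*\leq C/EN_2\leq C/\log k$.

Now choose $\delta$ so small that $C_k\leq q^2/\log k$. Then
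$|\dot F|\leq Cq/(\log k)^{1/2}$ on $[1/2,3/2]$, and
\[
|EF(\hs)-F(1)|\leq\frac{Cq\,E|\hs-1|}{(\log k)^{1/2}}+2\Pr(|\hs-1|>1/2)
\leq\frac{Cq}{(m\log k)^{1/2}},
\]
where we used $q^2\geq k\geq\log k$. The functions $f$ considered determine the
total variation distance, so the proof is complete.\done

\subsection{Proofs for Section \ref{LS}}

\pf{Proof of Corollary \ref{cor}}Parts (a)--(c) follow from Theorems \ref{H},
\ref{SL}, and \ref{AS}, since $q_S/m\leq(q_S^2/m)^{1/2}$.

For (d), note that $q^2\geq k\lambda_*^2$ by (\ref{qs}), and that $k/q^2\to0$
implies $q\to\infty$. Passing to subsequences, we may assume that
$q^2/m\to\beta$ and that $m$ is constant or diverges. If $\beta=\infty$, then
$|q(\hs-1)|\to\infty$ in probability, so $\Psi_m(q)$ and $\Delta$ tend to $1$. If
$\beta<\infty$, then $m\to\infty$, and Theorem \ref{exact} gives
$\Delta=\Psi_m(q)+o(q^2/m)$. For $\beta>0$, $q(\hs-1)$ converges in distribution
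to $N(0,\beta/2)$. The density of $G+q(\hs-1)$ then converges pointwise, and
Scheff\'{e}'s Lemma gives the limit. For $\beta=0$, Taylor's formula gives
\[
E\phi(\cdot-q(\hs-1))-\phi=\gamma q\phi'+\gamma q^2\phi''+O(q^3m^{-3/2})
\]
in $L_1$. Since $\|\phi''\|_1=4\phi(1)$ and $m\gamma\to1/4$, we obtain
$\Psi_m(q)=(1+o(1))\phi(1)q^2/(2m)$.\done

\section{References}

\quad\ Amann, N. \& U. Schneider (2023): Uniform asymptotics and confidence
regions based on the adaptive Lasso with partially consistent tuning.
\emph{Econometric Theory} 39, 1097--1122.

Bellec, P.~C. \& C.-H. Zhang (2021): Second-order Stein: SURE for SURE and other
applications in high-dimensional inference. \emph{Annals of Statistics} 49,
1864--1903.

Blackwell, D. (1953): Equivalent comparisons of experiments. \emph{Annals of
Mathematical Statistics} 24, 265--272.

Brascamp, H.~J. \& E.~H. Lieb (1976): On extensions of the Brunn--Minkowski and
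Pr\'{e}kopa--Leindler theorems, including inequalities for log concave
functions, and with an application to the diffusion equation. \emph{Journal of
Functional Analysis} 22, 366--389.

Ewald, K. \& U. Schneider (2020): On the distribution, model selection
properties and uniqueness of the Lasso estimator in low and high dimensions.
\emph{Electronic Journal of Statistics} 14, 944--969.

Gebelein, H. (1941): Das statistische Problem der Korrelation als Variations-
und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Zeitschrift f\"{u}r Angewandte Mathematik und Mechanik} 21, 364--379.

Knight, K. \& W. Fu (2000): Asymptotics for lasso-type estimators.
\emph{Annals of Statistics} 28, 1356--1378.

Marcus, A.~W., Spielman, D.~A. \& N. Srivastava (2015): Interlacing families
II: mixed characteristic polynomials and the Kadison--Singer problem.
\emph{Annals of Mathematics} 182, 327--350.

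P\"{o}tscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum
likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of
Multivariate Analysis} 100, 2065--2082.

P\"{o}tscher, B.~M. \& U. Schneider (2009): On the distribution of the adaptive
LASSO estimator. \emph{Journal of Statistical Planning and Inference} 139,
2775--2790.

P\"{o}tscher, B.~M. \& U. Schneider (2011): Distributional results for
thresholding estimators in high-dimensional Gaussian regression models.
\emph{Electronic Journal of Statistics} 5, 1876--1934. arXiv:1106.6002.

Schneider, U. (2016): Confidence sets based on thresholding estimators in
high-dimensional Gaussian regression models. \emph{Econometric Reviews} 35,
1412--1455.

Stein, C.~M. (1981): Estimation of the mean of a multivariate normal
distribution. \emph{Annals of Statistics} 9, 1135--1151.

Tibshirani, R. (1996): Regression shrinkage and selection via the lasso.
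\emph{Journal of the Royal Statistical Society Series B} 58, 267--288.

Zhou, Q. (2014): Monte Carlo simulation for Lasso-type problems by estimator
augmentation. \emph{Journal of the American Statistical Association} 109,
1495--1516.

Zou, H. (2006): The adaptive lasso and its oracle properties. \emph{Journal of
the American Statistical Association} 101, 1418--1429.

\appendix

\section{Appendix}

\begin{lemma}\label{chi}
Let $m\hs^2\sim\chi^2_m$ and $\gamma=1-E\hs$. For all $m\geq1$:

(a) $E(\hs-1)^2=2\gamma$, $c/m\leq\gamma\leq1/m$, and
$E|\hs-1|^j\leq Cm^{-j/2}$ for $j\leq4$.

(b) $\Pr(\hs\leq1-1/(2m^{1/2}))\geq c$ and $E(\hs-1-\log\hs)\leq1/m$.

(c) The location family generated by $\log\hs$ has Fisher information $2m$.

\noindent Moreover, as $m\to\infty$, $m^{1/2}(\hs-1)$ converges in distribution
to $N(0,1/2)$ and $m\gamma\to1/4$.
\end{lemma}

\pf{Proof}The identity in (a) follows from $E\hs^2=1$. We have
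$|\hs-1|\leq|\hs^2-1|$, and $\hs^2$ is an average of $m$ independent $\chi_1^2$
variables. Hence $2\gamma\leq2/m$, and each moment of $m^{1/2}(\hs-1)$ is bounded
in $m$. The central limit theorem gives the normal limit, and the moments
converge as well, so $m\gamma\to1/4$. Both $m\gamma$ and the probability in (b)
are positive for each $m$ and have positive limits, which gives the two lower
bounds. With $\psi$ the digamma function,
$-E\log\hs=\{\log(m/2)-\psi(m/2)\}/2\leq1/m$, and $E\hs\leq1$. This completes
(b). Finally, $\log\hs$ has density proportional to $\exp(mx-me^{2x}/2)$. Its
location score is $m(\hs^2-1)$, which has variance $2m$.\done

\end{document}
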